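\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb,amsmath,amsfonts,amsthm}
\usepackage[margin=2.7cm]{geometry}
\def\Im{\mathop{\rm Im}\nolimits}
\def\Re{\mathop{\rm Re}\nolimits}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\px{\langle x\rangle}
\def\Hi{H^\infty_\theta}
\def\cA{\mathcal A}
\def\cD{\mathcal D}
\def\cE{\mathcal E}
\def\cL{\mathcal L}
\def\cM{\mathcal M}
\def\ve{\varepsilon}
\def\la{\lambda}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Rem}[Th]{Remark}
\newtheorem{Ex}[Th]{Example}
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Prop}[Th]{Proposition}
\numberwithin{equation}{section}

\title[Sharp conditions for KdV-type equations]{Sharp well-posedness conditions for KdV-type equations in projective Gevrey classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a necessary and sufficient condition for local well-posedness in projective Gevrey spaces of nonlinear third order evolution equations with complex, space dependent lower order coefficients. For time dependent equations of any order we prove well-posedness under explicit decay assumptions, up to and including the critical Gevrey index. For third order equations each of the decay rates is optimal.
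\end{abstract}

\maketitle

\section{Introduction and main results}

The Korteweg--de Vries and KdV--Burgers equations
\begin{equation}\label{KdV}
\partial_tu+\partial_x^3u+(\alpha+u)\partial_xu=\beta\partial_x^2u,\qquad \alpha\in\R,\quad\beta\ge0,
\end{equation}
are the basic third order evolution equations with real characteristics. With $D=-i\partial$, their initial value problems have the form
\begin{equation}\label{CP}
\begin{cases}
D_tu+a_pD_x^pu+F(t,x,u,D_xu,\dots,D_x^{p-1}u)=f(t,x),&(t,x)\in[0,T]\times\R,\\
u(0,x)=g(x),
\end{cases}
\end{equation}
where $p\geq2$ and $a_p$ is real and does not vanish. We allow $u$ and $F$ to be complex valued. The lower order terms can then amplify a wave of frequency $\xi$ along a path of length about $|\xi|^{p-1}$, so their behavior at infinity decides in which spaces \eqref{CP} is well-posed.

We first recall the linear case $F=\sum_{j<p}a_j(t,x)D_x^ju$. Integral conditions for $L^2$ well-posedness go back to Mizohata \cite{Mi} for $p=2$. For $p=3$ and $a_3=1$ they involve the primitives of $\Im a_2$ and $\Im(a_1-a_2^2/3)$, see Tarama \cite{Ta} and Mizuhara \cite{Mz}; for variable $a_3$ see \cite{Ak,AW}. In inductive Gevrey spaces of index $\theta$, sufficient conditions are known in terms of pointwise decay. They were given in \cite{KB} for $p=2$, in \cite{AACgev} for $p=3$ (see \cite{AA} for degenerate equations) and in \cite{AACM} for all $p$. The main theorem of \cite{AACM} assumes that $\partial_x^ka_j$ decays like $\px^{-j\sigma/(p-1)-k}$, where $\px=(1+x^2)^{1/2}$, and that $(p-1)(1-\sigma)<1/\theta$. In the other direction, for a class of operators with $\Im a_j\ge c\px^{-\sigma_j}$, it is necessary that $\sigma_j\ge(j-1/\theta)/(p-1)$, see \cite{AACnec}. The converse is discussed in \cite{AACnec} and in the closing remark of \cite{AACM}. For $p=2,3$, the paper \cite{AACnec} also records local well-posedness of linear model equations at the critical index.

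For nonlinear equations we use projective spaces. Throughout the paper $\theta>1$, $s=1/\theta$, and
$$
\|u\|_\rho=\|e^{\rho|D|^s}u\|_{L^2(\R)},\qquad H_\rho=\{u\in L^2:\|u\|_\rho<\infty\},\qquad \Hi=\bigcap_{\rho>0}H_\rho .
$$
Arias Junior, Ascanelli and Cappiello \cite{AAC} considered $p=3$, $a_3=a_3(t)$ and $F=\sum_{j\le2}a_j(t,x,u)D_x^ju$. They assume that $a_j(t,x,w)$ and all its derivatives decay like $\px^{-j\sigma/2}$ for every $w$, with $1/2<\sigma<1$. Their main theorem states local existence and uniqueness in $\Hi$ for $\theta<1/(2(1-\sigma))$. Our purpose is to find the exact assumptions under which such a result holds.

\begin{Def}
We denote by $\gamma^\theta$ the Fr\'echet space of smooth functions $a$ on $\R$ with $\sup_k A^{-k}k!^{-\theta}\|a^{(k)}\|_{L^\infty}<\infty$ for all $A>0$. We denote by $\Gamma^\theta$ the Fr\'echet space of smooth functions $F(x,w)$ on $\R\times\C^p$, entire in $w=(w_0,\dots,w_{p-1})$, such that $F(x,0)=0$ and
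$$
\sup_{k\geq0}\ \sup_{x\in\R,\,|w|\le R}A^{-k}k!^{-\theta}|\partial_x^kF(x,w)|<\infty\qquad\text{for all }A,R>0 .
$$
\end{Def}

We write $F_j=\partial F/\partial w_j$, $Ju=(u,D_xu,\dots,D_x^{p-1}u)$, $F[u]=F(t,x,Ju)$ and $F_j[u]=F_j(t,x,Ju)$. For the equations of \cite{AAC} one has $F_1=a_1$ and $F_2=a_2$.

\begin{Def}\label{WP}
Problem \eqref{CP} is locally well-posed in $\Hi$ if every $(f,g)\in C([0,T];\Hi)\times\Hi$ has a neighborhood $\mathcal U$ and a time $T^*\in(0,T]$ such that, for all data in $\mathcal U$, there is a unique solution in $C^1([0,T^*];\Hi)$, and this solution depends continuously on the data.
\end{Def}

Our first result characterizes well-posedness for third order equations with time independent coefficients. No decay is assumed.

\begin{Th}\label{main1}
Let $p=3$, let $a_3=a_3(x)\in\gamma^\theta$ be real with $\inf|a_3|>0$, and let $F=F(x,w)\in\Gamma^\theta$. Then \eqref{CP} is locally well-posed in $\Hi$ if and only if for every $g\in\Hi$ there is $C>0$ such that
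\begin{equation}\label{M}
\Im\int_I\left\{\frac{F_2[g]}{|a_3|}+\frac1{\xi|a_3|^{2/3}}\left(F_1[g]-\frac{F_2[g]^2+ia_3'F_2[g]}{3a_3}\right)\right\}dx\le C|\xi|^{1/\theta}
\end{equation}
for all real $\xi$ with $|\xi|\ge1$ and all intervals $I$ of length $|I|\le\xi^2$.
\end{Th}

The second result allows any order, and coefficients that are only continuous in time.

\begin{Th}\label{main2}
Let $p\ge2$, $a_p=a_p(t)\in C([0,T];\R\setminus\{0\})$ and $F\in C([0,T];\Gamma^\theta)$. Set $\sigma_j=\frac{j-1/\theta}{p-1}$ and $\tau_j=\frac{j-1}{p-1}$. Assume that, at $w=0$ and for $1\le j\le p-1$,
\begin{equation}\label{decay}
|\Im F_j|\le C\px^{-\sigma_j},\qquad|\nabla_wF_j|\le C\px^{\frac12-\sigma_j},\qquad|\partial_xF_j|\le C\px^{-\tau_j}.
\end{equation}
For even $j$ the first condition may be weakened to $\Im F_j\le C\px^{-\sigma_j}$. Then \eqref{CP} is locally well-posed in $\Hi$.
\end{Th}

For $p=3$ and $\theta=1/(2(1-\sigma))$ the assumptions are the following, at $w=0$ only:
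\begin{equation}\label{four}
\begin{aligned}
\Im F_2&\le C\px^{-\sigma},&\qquad|\Im F_1|&\le C\px^{\frac12-\sigma},\\
|\nabla_wF_2|&\le C\px^{\frac12-\sigma},&|\partial_xF_2|&\le C\px^{-\frac12}.
\end{aligned}
\end{equation}
Thus Theorem \ref{main2} contains the theorem of \cite{AAC}, adds the endpoint index and weakens the decay assumptions. Proposition \ref{sharp} shows that none of the four exponents in \eqref{four} can be increased.

\begin{Ex}
Let $a_3$ be constant and $F=F(w)$. Then \eqref{M} holds for all $g$ if and only if either $\Im F_2(0)<0$, or $\Im F_2(0)=\Im F_1(0)=\partial_{w_0}F_2(0)=0$. This includes \eqref{KdV}, whose coefficients do not decay. For $a_3=1$, the choice $F=i\cos x\,w_2$ gives a well-posed problem and $F=(1+i)\cos x\,w_2$ does not.
\end{Ex}

\begin{Rem}
Theorem \ref{main1} allows $a_3$ to depend on $x$, a case excluded in the last remark of \cite{AAC}. Its closest nonlinear analogue is the criterion of Kondo and Okamoto \cite{KO} for translation invariant Schr\"odinger equations in Sobolev spaces. Unlike theirs, our necessity proof uses continuous dependence on the data. We do not obtain a necessary and sufficient condition for time dependent coefficients. The last example in Section \ref{necessity} shows that \eqref{M} at each fixed time is not sufficient.
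\end{Rem}

\begin{Rem}
We use neither the Nash--Moser theorem nor the results of \cite{AAC}. One reason is that $u\mapsto u^2$ is not tame for the norms $\|\cdot\|_k$. Indeed, let $u=\delta e^{-\rho\la^s}e^{i\la x}\chi$ with $0\neq\hat\chi\in C_0^\infty$. As $\la\to\infty$ we have $\|u\|_\rho=O(\delta)$, while $\|u^2\|_k/(1+\|u\|_{k+r})\to\infty$ if $k$ is large in terms of $\rho$ and $r$.
\end{Rem}

Section \ref{preliminaries} collects estimates for products and Fourier multipliers. In Section \ref{linearized} we prove an estimate for the linearized equation in one frequency band. As in \cite{KB,AACgev,Ak}, a change of unknown creates a dissipative term, but here it depends on the band. Section \ref{nonlinear} proves well-posedness by parabolic regularization, cf. \cite{AAW,KO}, and by a gain of regularity in the spirit of Bony's paralinearization \cite{Bo}. Section \ref{necessity} proves that \eqref{M} is necessary and that \eqref{four} is optimal.

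\section{Preliminaries}\label{preliminaries}

\subsection{Function spaces}
We write $D=D_x$, and $\|\cdot\|$, $(\cdot,\cdot)$ for the norm and the inner product of $L^2(\R)$. The spectrum of a function is the support of its Fourier transform, and $I$ is always a bounded interval. The compactly supported elements of $\gamma^\theta$ form the space $\gamma_0^\theta$. Their inverse Fourier transforms satisfy $|\check g(x)|\le C_Ne^{-N|x|^s}$ for all $N$.

Fix $\chi\in C_0^\infty(-1,1)$ with $\sum_{n\in\Z}\chi(\cdot-n)=1$. For an even subadditive function $\mu$ with $0\le\mu(\xi)\le\rho|\xi|^s$, set
$$
\|u\|_{(\mu)}=\|e^{\mu(D)}u\|,\qquad|a|_{(\mu)}=\sum_{n\in\Z}e^{\mu(n)}\|\chi(D-n)a\|_{L^\infty}.
$$
For $\mu=\rho|\xi|^s$ we write $|a|_\rho$ and call the corresponding Banach space $\cA_\rho$. It is a weighted version of the algebra in \cite{Sj}.

\begin{Lemma}\label{alg}
The following hold with constants depending on $\rho$ but not on $\mu$.
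\begin{itemize}
\item[(i)] $|ab|_{(\mu)}\le C|a|_{(\mu)}|b|_{(\mu)}$ and $|u|_{(\mu)}\le C\|\langle D\rangle u\|_{(\mu)}$.
\item[(ii)] If $0<W(\xi+\eta)\le e^{\mu(\eta)}W(\xi)$, then $\|W(D)(au)\|\le C|a|_{(\mu)}\|W(D)u\|$.
\item[(iii)] The inclusion $\gamma^\theta\subset\cA_\rho$ is continuous, and so is $D:\cA_{\rho'}\to\cA_\rho$ for $\rho'>\rho$.
\item[(iv)] If $\mu$ and $\Im\phi$ are bounded and $|\phi'|_\rho\le R$, then $|e^{i\phi}|_{(\mu)}\le C_R\|e^{i\phi}\|_{L^\infty}$.
\end{itemize}
\end{Lemma}

\begin{proof}
Put $a_n=\chi(D-n)a$. The product $a_nb_l$ has spectrum within distance $2$ of $n+l$. This gives the first part of (i) and, by almost orthogonality in $l$, also (ii). The second part of (i) follows from $\|u_n\|_{L^\infty}\le C\|u_n\|$ and the Cauchy--Schwarz inequality. Next,
$$
\|Da_n\|_{L^\infty}\le C\langle n\rangle\|a_n\|_{L^\infty},\qquad\|a_n\|_{L^\infty}\le C|n|^{-1}\|Da_n\|_{L^\infty}\quad(|n|\ge2).
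$$
The first inequality gives the continuity of $D$. Iterating the second one $k$ times and optimizing in $k$ gives the inclusion in (iii). Finally, $E=e^{i\phi}$ has bounded derivatives, so $|E|_{(\mu)}<\infty$. Since $DE=\phi'E$, splitting the sum at $|n|=N$ gives $|E|_{(\mu)}\le C_N\|E\|_{L^\infty}+CRN^{-1}|E|_{(\mu)}$. A large $N$ yields (iv).
\end{proof}

Let $F\in C([0,T];\Gamma^\theta)$. By Cauchy's inequalities and (iii), its Taylor coefficients of order $k$ at $w=0$ are $O(R^{-k})$ in $C([0,T];\cA_\rho)$, for all $R$ and $\rho$. Hence $w\mapsto F_j(t,\cdot,w)$ is holomorphic, and bounded on bounded sets, for the norm $|\cdot|_{(\mu)}$. Since $F$ vanishes at $w=0$, the same is true of $w\mapsto F(t,\cdot,w)$ for the norm $|\cdot|_{(\mu)}+\|\cdot\|_{(\mu)}$. In particular
\begin{equation}\label{comp}
\|F[u]-F[v]\|_{(\mu)}\le C\|\langle D\rangle^p(u-v)\|_{(\mu)},
\end{equation}
where $C$ depends only on $F$, $\rho$ and a bound for $\|\langle D\rangle^pu\|_{(\mu)}+\|\langle D\rangle^pv\|_{(\mu)}$.

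For a function $a$ on $[0,T']\times\R$ we set
$$
a^*(x)=\sup\{|a(t,x')|:\ 0\le t\le T',\ |x'-x|\le1\}.
$$
The Sobolev embedding on bounded intervals gives
\begin{equation}\label{star}
\|a^*\|+\|a^*\|_{L^\infty}\le C\Big(\|a(0)\|_{H^1}+\int_0^{T'}\|\partial_ta\|_{H^1}\,dt\Big).
\end{equation}
We also need the Landau--Kolmogorov inequality
\begin{equation}\label{LK}
\delta^k|a^{(k)}(x)|\le C_N\Big(\sup_{|x'-x|\le\delta}|a(x')|+\delta^N\|a^{(N)}\|_{L^\infty}\Big),\qquad k<N,\quad\delta>0.
\end{equation}
Let $\kappa(x)=(\pi\cosh x)^{-1}$. Then $\int\kappa=1$, $|\kappa'|\le\kappa$ and $|\kappa^{(k)}|\le C^{k+1}k!\,\kappa$. Moreover $|a|\le2\kappa*a^*$ and $|\int_I(\kappa*a-a)|\le C\|a\|_{L^\infty}$.

\begin{Lemma}\label{major}
Let $a,A,d$ be bounded real functions on $\R$, with $d\ge0$, and let $K,\eta\ge0$.
\begin{itemize}
\item[(i)] If $\int_Ia\le K$ for all $I$, there is a Lipschitz function $\phi$ with $0\le\phi\le K$ and $a\le\phi'\le\|a\|_{L^\infty}$ almost everywhere.
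\item[(ii)] Suppose that $\int_I(A+d)\le K+\eta|I|$ for all $I$, and put $R=2\|A\|_{L^\infty}+\|d\|_{L^\infty}+2\eta$. Then there is a function $c$ such that, for all $k$ and $I$,
$$
\kappa*d\le c\le R,\quad|c'|\le c,\quad|c^{(k)}|\le C^{k+1}k!\,c,\quad\Big|\int_I(A+c-\eta)\Big|\le K+CR.
$$
\end{itemize}
\end{Lemma}

\begin{proof}
For (i) take $\phi(x)=\sup_{y\le x}\int_y^xa$. For (ii) apply (i) to $a=A+d-\eta$. Then $c_1=\phi'-A+\eta$ satisfies $d\le c_1\le R$, and we take $c=\kappa*c_1$.
\end{proof}

\subsection{Fourier multipliers}
Let $\la$ be a large parameter and $h=\la^{s-1}$. In this subsection $C'$ denotes constants independent of $\la$. A \emph{profile} is a function, possibly depending on parameters, that stays in a fixed bounded subset of a finite dimensional subspace of $\gamma_0^\theta$. A bounded weight $\omega>0$ is \emph{admissible} if
$$
|\omega'|\le3\omega,\qquad\omega(x)\le e^{C'\la^s}\langle x-x'\rangle^2\omega(x')\quad\text{for all }x,x'.
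$$
We write $\|U\|_{[\omega]}^2=\int|U|^2\omega\,dx$.

\begin{Lemma}\label{weighted}
Let $Q$ be a sum of a fixed number of products, each with a fixed number of factors. Suppose that every factor is a multiplication by a function bounded by $e^{C'\la^s}$, or an operator $g(D/\la)$ or $\exp(\la^sg(D/\la))$ with $g$ a profile. If $\omega$ is admissible and $N$ is given, then for large $\la$
$$
\|QU\|_{[\omega]}\le\big(C\|Q\|_{L^2\to L^2}+\la^{-N}\big)\|U\|_{[\omega]},
$$
where $C$ depends only on the number of factors.
\end{Lemma}

\begin{proof}
For $m>0$ consider the submultiplicative function $v(x)=(1+|x|)e^{m\la^s\min(|x|,1)}$. The kernel of $g(D/\la)$ is $\la\check g(\la x)$. Since $\min(h|x|,\la^s)\le|x|^s$, dominated convergence shows that its norm in $L^1(v\,dx)$ is $\|\check g\|_{L^1}+o(1)$. Summing the exponential series, we see that each multiplier in $Q$ is convolution with a measure $k$ such that $\int v\,d|k|\le e^{C'\la^s}$ for large $\la$, with $C'$ independent of $m$. Therefore
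$$
\int(1+|x|)\,d|k|\le e^{C'\la^s},\qquad\int_{|x|>1}(1+|x|)\,d|k|\le e^{(C'-m)\la^s}.
$$
Convolution with any measure $k$ has norm at most $e^{C'\la^s}\int(1+|x|)\,d|k|$ on $L^2$ and on $L^2(\omega\,dx)$. Restrict all the kernels to $[-1,1]$ and call the resulting operator $Q'$. If $m$ is large, $Q-Q'$ has norm at most $e^{-\la^s}$ on both spaces. The operator $Q'$ enlarges supports by a bounded amount, and $|\omega'|\le3\omega$. Decomposing $\R$ into unit intervals, we get $\|Q'U\|_{[\omega]}\le C\|Q'\|_{L^2\to L^2}\|U\|_{[\omega]}$.
\end{proof}

In particular, if $U$ has spectrum in $\{\la\le|\xi|\le4\la\}$ and $\omega$ is admissible, then for $j\in\Z$ and large $\la$
\begin{equation}\label{band}
C_j^{-1}\la^j\|U\|_{[\omega]}\le\|D^jU\|_{[\omega]}\le C_j\la^j\|U\|_{[\omega]},
\end{equation}
with $C_j$ depending only on $j$.

\begin{Lemma}\label{conj}
Let $\Theta(\xi)=\la^sg(\xi/\la)$, where $g$ is a real profile with $\sup g-\inf g\le\rho_1$ and $|g'|\le\rho_1$. Let $|a|_{\rho_2}\le C'$, where $\rho_2>\rho_1>0$ are fixed, and put $a^\Theta=e^{\Theta(D)}ae^{-\Theta(D)}$. Let $\omega$ be admissible with $|\omega'|\le2\omega$. Then, for large $\la$, $\|a^\Theta V\|_{[\omega]}\le C'\|V\|_{[\omega]}$. If moreover $|a'|\le c$, where $|c'|\le c$ and $\la^{-C'}\le c\le\la^{C'}$, then
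$$
\Big|\int(a^\Theta-a)V\,\overline{V_1}\,\omega\,dx\Big|\le C\rho_1h\,\|V\|_{[c\omega]}\|V_1\|_{[c\omega]}
$$
with an absolute constant $C$.
\end{Lemma}

\begin{proof}
We have $|\Theta(\xi+\eta)-\Theta(\xi)|\le\rho_1\min(|\eta|,\la)^s$, so the first assertion follows from Lemmas \ref{alg}(ii) and \ref{weighted}. Put $\Theta_k=e^{-\Theta}\partial^k_\xi e^\Theta$. For $k\ge1$ the function $h^{-k}\Theta_k(\la\,\cdot)$ is a profile, and $|\Theta_1|\le\rho_1h$. Write
$$
a^\Theta-a=\sum_{1\le k<N}\frac1{k!}(D^ka)\,\Theta_k(D)+R_N .
$$
The bilinear map $(a,V)\mapsto R_NV$ has the symbol
$$
\frac{\eta^N}{(N-1)!}\int_0^1(1-\tau)^{N-1}\Theta_N(\xi+\tau\eta)e^{\Theta(\xi+\tau\eta)-\Theta(\xi)}d\tau .
$$
On the square of side $4$ centered at $(\eta,\xi)=(n,l)\in\Z^2$, its $C^3$ norm is at most $m_n=C'h^N\langle n\rangle^Ne^{\rho_1|n|^s}$. Cutting it off and expanding in a Fourier series, we bound the contribution of $a_n=\chi(D-n)a$ and $V_l=\chi(D-l)V$ by $Cm_n\|a_n\|_{L^\infty}\|V_l\|$. We sum in $l$ by almost orthogonality and then in $n$, and obtain $\|R_N\|_{L^2\to L^2}\le C'h^N$.

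By Lemma \ref{weighted} and $c\ge\la^{-C'}$, for large $N$ the remainder contributes $o(h)\|V\|_{[c\omega]}\|V_1\|_{[c\omega]}$. For $2\le k<N$, inequality \eqref{LK}, applied to $a'$ with $\delta=h^{1/2}$ and a large order, gives $h^k|a^{(k)}|\le C'h^{3/2}c$. We conclude by applying Lemma \ref{weighted} to each $\Theta_k(D)$, with the admissible weight $c\omega$.
\end{proof}

\section{The linearized problem}\label{linearized}

On $[0,T']\times\R$ consider
\begin{equation}\label{L}
L=D_t+a_pD^p-i\nu D^{2p}+\sum_{j=0}^{p-1}b_j(t,x)D^j,\qquad a_p=\pm1,\quad0\le\nu\le1,
\end{equation}
where the $b_j$ have norm at most $R$ in $C([0,T'];\cA_\rho)$. We assume one of two conditions.

\medskip\noindent
\textbf{(A)} Put $\beta_j=|\Im b_j|$ for odd $j$ and $\beta_j=\max(\Im b_j,0)$ for even $j$. For $1\le j\le p-1$ and $|I|\ge1$,
$$
\int_I\beta_j^*\le C_0|I|^{1-\sigma_j},\qquad\int_I(\partial_xb_j)^*\le C_0|I|^{1-\tau_j}.
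$$

\noindent
\textbf{(B)} We have $p=3$, $a_3=1$ and $b_2=\partial_x\Phi+r$, where $\Im r\le0$ and $\partial_x\Phi$, $\partial_t\Phi$ have norm at most $R$ in $C([0,T'];\cA_\rho)$. There is a real function $B(x)$ such that, with
$$
q=b_1-\tfrac13b_2^2+i\partial_xb_2,\qquad A=\Im\partial_x\Phi(0,\cdot),\qquad n=r^*+(\partial_xr)^*+(\Im q-B)^*,
$$
the norms $\|n\|$, $\|n\|_{L^\infty}$, $\|\partial_xq\|_{L^\infty}$, $\|A\|_{L^\infty}$, $\|B\|_{C^4}$ are at most $C_0$, and
\begin{equation}\label{MB}
\int_I(A+B/\xi)\le C_0|\xi|^s\qquad\text{for }|\xi|\ge1,\ |I|\le\xi^2 .
\end{equation}

\medskip
Since $s<1$, we can fix $\ve\in(0,1/3)$ and $\vartheta$ with
\begin{equation}\label{eps}
1<\vartheta<2^{-s}(2-3\ve)(1-\ve).
\end{equation}
Fix $G\in\gamma_0^\theta$, supported in $[1,4]$, with $0\le G\le1-\ve$, $|G'|\le1-\ve$ and $G\ge1-2\ve$ on $[2,3]$. For either choice of sign, put
$$
\Theta(\xi)=\rho\la^sG(\pm\xi/\la),\qquad W=e^{\Theta(D)},\qquad\Sigma=\pm[\la,4\la].
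$$

\begin{Th}\label{lin}
There are $\rho_*>0$ and $T_*\in(0,1]$, depending only on $p,\theta,C_0$, with the following property. Assume {\rm(A)} or {\rm(B)}, with $\rho\ge\rho_*$ and $T'\le T_*$. Then for $\la\ge\la_0(p,\theta,C_0,\rho,R)$, $v\in C^1([0,T'];H^\infty(\R))$ and $t\le T'$,
\begin{equation}\label{linest}
\|Wv(t)\|\le e^{\ve\rho\la^s}\Big(\|Wv(0)\|+\sup_{[0,t]}\|WLv\|+\sup_{[0,t]}\|v\|_{H^{2p}}\Big).
\end{equation}
\end{Th}

In the proof, $C_*$ depends only on $p$ and $\theta$, and $M\geq1$ is a constant that will be chosen large in terms of $C_*$. Constants $C$ may depend also on $C_0$ and $M$, and constants $C'$ also on $\rho,R,T_*$. The parameter $\la$ is large in terms of all of these. We set
$$
K=\big(1+\rho T_*^{1/(p-1)}\big)\la^s,\qquad\ell=T_*\la^{p-1}.
$$
Note that $K/\ell\to0$ as $\la\to\infty$.

\subsection{Change of variables}
We shall construct $\phi(t,x)$ with
\begin{equation}\label{phi}
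|\Im\phi|\le CK,\qquad|\partial_x\phi|_\rho+|\partial_t\phi|_\rho\le C',
\end{equation}
such that $\tilde L=e^{i\phi}Le^{-i\phi}$ satisfies
\begin{equation}\label{red}
\|WZ(t)\|\le e^{CK}\Big(\|WZ(0)\|+\sup_{[0,t]}\|W\tilde LZ\|\Big)
\end{equation}
for all $Z\in C^1([0,T'];L^2)$ with spectrum in $\Sigma$.

This suffices for \eqref{linest}. By Lemma \ref{alg}(ii) and (iv), with $\mu=(1-\ve)\rho\min(|\xi|,\la)^s$, multiplication by $e^{\pm i\phi}$ is bounded by $C'e^{CK}$ for the norm $\|W\cdot\|$. The same bound holds in $H^{2p}$. Let $\Pi$ be the Fourier projection on $\Sigma$, $z=e^{i\phi}v$ and $Z=\Pi z$. The coefficients of $\tilde L$ are bounded in $\cA_{\rho''}$ for each $\rho''<\rho$. From
$$
[a,\Pi]=(1-\Pi)a-a(1-\Pi),\qquad W(1-\Pi)=1-\Pi
$$
and Lemma \ref{alg}(ii) we get $\|W[\tilde L,\Pi]z\|\le C'\|z\|_{H^{2p}}$. Also $\|Wz\|\le\|WZ\|+\|z\|$. So \eqref{red} gives \eqref{linest} with the factor $C'e^{CK}$. It remains to choose $\rho_*$ large and $T_*$ small, so that $CK\le\ve\rho\la^s/2$.

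\subsection{Proof of Theorem \ref{lin} under condition (A)}
Let
$$
d=\frac K\ell+M\sum_{j=1}^{p-1}\la^{j+1-p}\big(\beta_j^*+\rho h(\partial_xb_j)^*\big).
$$
By (A), the integral of $d$ over an interval of length $\ell$ is at most $CK$. Hence $\int_Id\le CK+\eta|I|$ for all $I$, with $\eta=CK/\ell$. Lemma \ref{major}(ii), with $A=0$, gives a function $c$ such that $K/\ell\le c\le C'$ and
\begin{equation}\label{domA}
\eta\le Cc,\qquad\beta_j+\rho h|\partial_xb_j|\le2M^{-1}\la^{p-1-j}c\quad(1\le j\le p-1).
\end{equation}
Let $\varsigma$ be the sign of $a_p\xi^{p-1}$ on $\Sigma$, and $\phi=i\varsigma\int_0^x(c-\eta)$. Then \eqref{phi} holds. The conjugation replaces $D$ by $D-i\varsigma(c-\eta)$. So, on functions with spectrum in $\Sigma$,
$$
\tilde L=L-ip(c-\eta)|D|^{p-1}+\sum_{j\le p-2}d_jD^j+\nu\sum_{j<2p}\tilde d_jD^j .
$$
Every term of $d_j$ contains $c-\eta$ or a derivative of $c$ as a factor. Thus $|d_j|+|\partial_xd_j|\le C'c$.

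Put $U=WZ$ and $\cD=\la^{p-1}\|U\|_{[c]}^2$. We have
\begin{equation}\label{energy}
\frac12\frac d{dt}\|U\|^2=\Im\big(W(\tilde L-D_t)W^{-1}U,U\big)-\Im(W\tilde LZ,U).
\end{equation}
Each coefficient $a$ of $\tilde L$ appears here as $a^\Theta$. By Lemma \ref{conj}, \eqref{band} and \eqref{domA}, we can replace $a^\Theta$ by $a$ for $a=b_1,\dots,b_{p-1},c,d_j$, with a total error at most $(C_*/M+o(1))\cD$. The term $a_pD^p$ contributes nothing. The others are estimated as follows.

\begin{itemize}
\item On $\Sigma$ write $|D|^{p-1}=\la^{p-1}S^2$, where $S=g(D/\la)$ and $g\in\gamma_0^\theta$ is real. Then $(cS^2U,U)=\|SU\|_{[c]}^2+([c,S]SU,U)$. Since $|c'|\le c$ and $\la^{1-p}\le c\le C'$,
$$
|c(x)-c(x')|\le C'|x-x'|\langle\la(x-x')\rangle^p\sqrt{c(x)c(x')}.
$$
By Schur's test, $c^{-1/2}[c,S]c^{-1/2}$ has norm at most $C'/\la$. By Lemma \ref{weighted}, $\|SU\|_{[c]}$ and $\|U\|_{[c]}$ are comparable with constant $C_*$. Thus $-ic\,p|D|^{p-1}$ contributes at most $-\cD/C_*$.

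\item Let $1\le j\le p-1$. In $(b_jD^jU,U)$ we can move derivatives from one factor to the other, one at a time. By \eqref{band} and \eqref{domA}, each move costs at most $C'(\la h)^{-1}\cD=o(\cD)$. For even $j$ we arrive at $\int\Im b_j|D^{j/2}U|^2$. For odd $j$, moving all the derivatives shows that $\Im(\Re b_j\,D^jU,U)=o(\cD)$, and what remains is at most $\int\beta_j|D^jU||U|$. In both cases the contribution is at most $(C_*/M+o(1))\cD$.

\item The $d_j$ contribute at most $C'\cD/\la$. The terms with $\eta$ and $b_0$ contribute at most $(CK/T_*+C')\|U\|^2$. The terms with $\nu$ contribute at most $-\nu(\la^{2p}-C'\la^{2p-1})\|U\|^2\le0$.
\end{itemize}
For large $M$ we obtain $\frac d{dt}\|U\|^2\le CKT_*^{-1}\|U\|^2+\|W\tilde LZ\|^2$. Gronwall's lemma gives \eqref{red}.\qed

\subsection{Proof of Theorem \ref{lin} under condition (B)}
Condition \eqref{MB} uses cancellations in $B$. We split $B$ into a part that dissipation can absorb and a part with a small primitive. The second part will be removed by a weight depending on both position and frequency.

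\smallskip
\emph{Step 1: splitting of $B$.} Put $\Lambda=\la^{1+s}$ and $\eta_0=C_0M^2\la^{s-2}$. Applying \eqref{MB} with $\xi=\pm\la/M$ and subdividing $I$, we get $\int_I(A\pm MB/\la-\eta_0)\le C_0\la^s$ for all $I$. Let $\phi_\pm$ be given by Lemma \ref{major}(i), and put $\psi=\frac\la{2M}(\phi_+-\phi_-)$. Then $|\psi|\le C\Lambda$ and
\begin{equation}\label{split}
A+M\la^{-1}|B-\psi'|\le\tfrac12(\phi_++\phi_-)'+\eta_0 .
\end{equation}
Let $k(x)=\Lambda^{-1}k_0(x/\Lambda)$, where $k_0$ is a fixed smooth probability density supported in $[-1,1]$. Define
$$
B_2=k*(B-\psi'),\qquad B_1=B-B_2=(B-k*B)+(k*\psi)' .
$$
Then $|B_2^{(j)}|\le C\Lambda^{-j}$ for $j\le4$, and $B_1$ has a primitive $\Psi_0$ with $|\Psi_0|\le C\Lambda$. Treating separately the points within distance $\Lambda$ of the ends of $I$, we find $\int_I|B_2|\le\int_I|B-\psi'|+C\Lambda$. Also $B_2^*\le|B_2|+C/\Lambda$. So \eqref{split} gives
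\begin{equation}\label{AB2}
\int_I(A+M\la^{-1}B_2^*)\le C\la^s(1+|I|\la^{-2}).
\end{equation}
The function $\omega_0(x)=\frac14(1+|x|)e^{-|x|}$ is the kernel of $(1-\partial_x^2)^{-2}$. Hence $\Psi=(1-\partial_x^2)^2\Psi_0$ satisfies
\begin{equation}\label{Psi}
|\Psi|\le C\la^{1+s},\qquad|\Psi'|\le C,\qquad\omega_0*\Psi'=B_1 .
\end{equation}

\smallskip
\emph{Step 2: choice of $\phi$.} Let $d=K/\ell+M\la^{-1}B_2^*+M\rho hn$. By \eqref{AB2} and $\int_In\le C_0|I|^{1/2}$, we have $\int_I(A+d)\le CK+\eta|I|$ with $\eta=CK/\ell$. Take $c$ from Lemma \ref{major}(ii). Since $\|d\|_{L^\infty}=o(1)$, we have $K/\ell\le c\le C$. Define $\phi$ by
$$
3\phi(t,x)=\Phi(t,x)-\Phi(0,0)+i\int_0^x(c-\eta).
$$
Then $3\Im\phi(0,x)=\int_0^x(A+c-\eta)$, and \eqref{phi} follows. Replacing $D$ by $D-\partial_x\phi$ changes $b_2$ into $b_2-3\partial_x\phi$ and does not change $q$. Therefore
$$
\tilde L=D_t+D^3+D\tilde rD+\tilde qD+\tilde b_0-i\nu D^6+\nu\sum_{j<6}\tilde d_jD^j,
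$$
where $\tilde r=r-i(c-\eta)$ and $\tilde q=q+\tilde r^2/3$. Note that $\Im\tilde q-B_1=B_2+(\Im q-B)+\frac23\Re r\,\Im\tilde r$. Using $c\ge\kappa*d$, $h\to0$ and $\la h\to\infty$, we obtain
\begin{equation}\label{domB}
\Im\tilde r\le\eta-c,\qquad|\partial_x\tilde r|\le\frac{3c}{M\rho h},\qquad|\Im\tilde q-B_1|\le\frac{3\la c}M,\qquad|\partial_x\tilde q|\le C .
\end{equation}

\smallskip
\emph{Step 3: the energy.} Fix a real $m\in\gamma_0^\theta$ with $m(\xi)=1/\xi$ for $1\le|\xi|\le4$. We introduce a second space variable $y$ and set
$$
\Theta^y(\xi)=\Theta(\xi)-\frac{\Psi(y)}{3\la}m(\xi/\la),\qquad U(t,x,y)=e^{\Theta^y(D)}Z(t,x).
$$
By \eqref{Psi}, $|\Theta^y-\Theta|\le C_1\la^s$ with a constant $C_1\geq1$ of type $C$. If $\rho_*$ is large, Lemma \ref{conj} applies to $\Theta^y$ with $\rho_1=(1-\ve/2)\rho$, uniformly in $y$. Let
$$
\omega=\omega_0+\delta\px^{-2},\qquad\delta=e^{-5C_1\la^s}.
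$$
The translates of $\omega$ are admissible, $|\omega'|\le\omega$, and $|\omega''|+|\omega'''|\le C_*\omega$. Write $d\omega=\omega(x-y)\,dx\,dy$ and define
$$
\cE=\iint|U|^2d\omega,\qquad\cD=\iint c(x)|DU|^2d\omega .
$$
Apply Lemma \ref{weighted} to $e^{\pm(\Theta^y-\Theta)(D)}$ and integrate in $y$. For $\varpi=\omega$ and for $\varpi=\px^{-2}$, and for any $Z\in L^2$, this gives
\begin{equation}\label{equiv}
C_*^{-1}e^{-2C_1\la^s}\|WZ\|^2\le\iint\varpi(x-y)|U|^2dx\,dy\le C_*e^{2C_1\la^s}\|WZ\|^2 .
\end{equation}
As $Z$ has spectrum in $\Sigma$, we have $\partial_yU=-\frac13\Psi'(y)D^{-1}U$. Put $Y=DU\,\overline U$. Then, using \eqref{band},
\begin{equation}\label{dy}
\partial_y|DU|^2=-\tfrac23\Psi'(y)\Re Y,\qquad\iint|\partial_yY|\,d\omega\le C\cE .
\end{equation}
We shall also use the identity $\iint\omega'(x-y)H\,dx\,dy=\iint\partial_yH\,d\omega$. We now compute $\frac12\cE'$ as in \eqref{energy}, term by term.

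\begin{itemize}
\item Since $-iD^3=\partial_x^3$, the term $D^3$ contributes
$$
\iint\Big(\tfrac32\omega'(x-y)|DU|^2-\tfrac12\omega'''(x-y)|U|^2\Big)dx\,dy\le-\iint\Psi'(y)\Re Y\,d\omega+C\cE .
$$

\item In the term $D\tilde rD$ we move the outer derivative onto $\omega U$. We apply Lemma \ref{conj} with $V=DU$ and $V_1=DU-i(\omega'/\omega)U$. By \eqref{band} and \eqref{domB}, the conjugation of $\tilde r$ costs at most $C_*\cD/M$. What remains is
$$
\iint\Im\tilde r\,|DU|^2d\omega+\Re\iint\tilde r\,\partial_yY\,d\omega\le-\cD+C(\eta\la^2+1)\cE .
$$

\item The conjugation of $\tilde q$ costs at most $C\rho\la^s\cE$, by Lemma \ref{conj} with a constant in place of $c$. What remains is $\iint(\Im\tilde q\,\Re Y+\Re\tilde q\,\Im Y)\,d\omega$. By $\Im Y=-\frac12\partial_x|U|^2$, \eqref{domB} and \eqref{band}, this is at most
$$
\iint B_1(x)\Re Y\,d\omega+C_*\cD/M+C'\cE .
$$

\item The term $\tilde b_0$ contributes at most $C'\cE$. After three integrations by parts in the leading term, the terms with $\nu$ contribute at most $-\nu(\la^6/C_*-C'\la^5)\cE\le0$.
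\end{itemize}

We are left with $\iint(B_1(x)-\Psi'(y))\Re Y\,d\omega$. By \eqref{equiv}, the part $\delta\px^{-2}$ of $\omega$ contributes at most $C\la\delta e^{4C_1\la^s}\cE\le\cE$. For the part $\omega_0$, let
$$
\mathcal K(x,y)=\int_{-\infty}^y\omega_0(x-y')\big(B_1(x)-\Psi'(y')\big)dy' .
$$
By \eqref{Psi} the integral over the whole line is zero. Using the tail on the side of $y$ away from $x$, we get $|\mathcal K(x,y)|\le C\omega_0(x-y)$. An integration by parts in $y$ and \eqref{dy} bound this part by $C\cE$.

Choose $M$ so large that the terms with $\cD$ have a nonpositive sum. Since $\eta\la^2+\rho\la^s\le CK/T_*$, we obtain
$$
\cE'\le CKT_*^{-1}\cE+e^{C\la^s}\|W\tilde LZ\|^2 .
$$
Gronwall's lemma and \eqref{equiv} give \eqref{red}.\qed

\section{The nonlinear problem}\label{nonlinear}

\subsection{Normalization of the leading coefficient}\label{normal}
In Theorem \ref{main2} we use $\int_0^t|a_p|$ as the new time. This divides $F$ and $f$ by $|a_p|$, so we may assume $a_p=\pm1$.

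In Theorem \ref{main1} we may assume $a_3>0$, because the reflection $x\mapsto-x$ only replaces $\xi$ by $-\xi$ in \eqref{M}. Put $m=a_3^{-1/3}$ and $y=\int_0^xm$. By Fa\`a di Bruno's formula, $m^{\pm1}\in\gamma^\theta$. This change of variable preserves $\gamma^\theta$, $\Gamma^\theta$ and $\Hi$. To see this, let $a\in\gamma^\theta$ and suppose that $u^{(j)}$ has norm at most $C_AA^jj!^\theta$, in $L^2$ or in $L^\infty$. Let $k$ be large and $\Lambda=Ak^{\theta-1}$. For $j\le k$, the norm of $u^{(j)}$ is at most $C_A\Lambda^jj!$, and $|a^{(j)}|\le(1+\|a\|_{L^\infty})\Lambda^jj!$. Comparison with the majorant $(1-\Lambda x)^{-1}$ bounds the norm of $(a\partial_x)^ku$ by $C_A(CA)^kk!^\theta$, with $C$ independent of $A$. We apply this to $\partial_y=m^{-1}\partial_x$ and then to $\partial_x=m\partial_y$.

In the variable $y$ the leading coefficient is $1$, and $F_2$, $F_1$ become
$$
\tilde F_2=m^2F_2-3im'm^{-2},\qquad\tilde F_1=mF_1-im'F_2-m''m^{-3}.
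$$
Consequently
\begin{align*}
\Im\tilde F_2\,dy&=\big(a_3^{-1}\Im F_2-3(\log m)'\big)dx,\\
\Im\big(\tilde F_1-\tfrac13\tilde F_2^2\big)dy&=a_3^{-2/3}\Im\Big(F_1-\frac{F_2^2+ia_3'F_2}{3a_3}\Big)dx .
\end{align*}
The function $\log m$ is bounded, and lengths in $x$ and $y$ are comparable. Subdividing intervals, we see that \eqref{M} is invariant. So from now on $a_3=1$, and \eqref{M} reads
\begin{equation}\label{M1}
\cM_{I,\xi}(g):=\Im\int_I\Big(F_2[g]+\xi^{-1}\big(F_1[g]-\tfrac13F_2[g]^2\big)\Big)dx\le C|\xi|^s,\qquad|\xi|\ge1,\ |I|\le\xi^2 .
\end{equation}

\subsection{Estimates for the linearized coefficients}
For the rest of this section we assume either the hypotheses of Theorem \ref{main2}, or those of Theorem \ref{main1} together with \eqref{M1} for all $g$. Given $u_0$ and $u_1$, put $u_\tau=(1-\tau)u_0+\tau u_1$ and
\begin{equation}\label{bj}
b_j=\int_0^1F_j[u_\tau]\,d\tau,\qquad\text{so that}\qquad F[u_1]-F[u_0]=\sum_{j<p}b_jD^j(u_1-u_0).
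\end{equation}

\begin{Lemma}\label{coeff}
For every $g\in\Hi$ there are $\rho_0,\delta_0,C_0>0$ with the following property. Let $\rho'>\rho\ge\rho_0$, and suppose that $u=u_0$ and $u=u_1$ belong to $C^1([0,T'];H_{\rho'})$ and satisfy
$$
\Delta(u):=\|u(0)-g\|_{\rho_0}+\int_0^{T'}\|\partial_tu\|_{\rho_0}\,dt\le\delta_0 .
$$
Then the $b_j$ satisfy {\rm(A)} or {\rm(B)}, with $R$ depending only on $F,g,\rho,\rho'$ and a bound for $u_0,u_1$ in $C^1([0,T'];H_{\rho'})$.
\end{Lemma}

\begin{proof}
We take $\rho_0\ge1$ and $\delta_0\le1$, so all Sobolev norms of $u_0(t)$ and $u_1(t)$ are bounded in terms of $g$. By \eqref{star}, the function
$$
n_0=\sum_{l\le p}\big((D^lg)^*+(D^lu_0)^*+(D^lu_1)^*\big)
$$
is bounded in $L^2\cap L^\infty$. Taylor's formula gives
\begin{equation}\label{taylor}
b_j=F_j(t,x,0)+\nabla_wF_j(t,x,0)\cdot Ju_{1/2}+Q_j,\qquad Q_j^*+(\partial_xQ_j)^*\le Cn_0^2 .
\end{equation}

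Assume first \eqref{decay}. By \eqref{LK} with $\delta=\px^{\tau_j-\sigma_j}$, we have $|\partial_x\nabla_wF_j(t,x,0)|\le C\px^{1/2-\tau_j}$. Hence $\beta_j^*$ and $(\partial_xb_j)^*$ are bounded by
$$
C\big(\px^{-\alpha}+\min(1,\px^{1/2-\alpha})\,n_0+n_0^2\big),
$$
with $\alpha=\sigma_j$ and $\alpha=\tau_j$ respectively. Here $0\le\alpha<1$. By the Cauchy--Schwarz inequality, the integral of this function over $I$ is at most $C|I|^{1-\alpha}$ when $|I|\ge1$. This proves (A).

Assume now \eqref{M1}. By the Leibniz rule,
$$
\nabla_wF_2(x,0)\cdot J\varphi=b\varphi+\partial_x(\mathcal B\varphi),\qquad b=\sum_{l=0}^2(-D)^l\partial_{w_l}F_2(\cdot,0),
$$
where $\mathcal B$ is a first order differential operator with coefficients in $\gamma^\theta$. Let $\varphi\in\Hi$. Terms that are quadratic in $(Jg,J\varphi)$ are integrable, and $|\xi|^{-1}\int_I|J\varphi|\le\|J\varphi\|$ for $|I|\le\xi^2$. So
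$$
\cM_{I,\xi}(g+\varphi)=\cM_{I,\xi}(g)+\Im\int_Ib\varphi+O(1)
$$
uniformly in $I$ and $\xi$. Therefore
$$
\varphi\mapsto\sup_{|\xi|\geq1,\ |I|\le\xi^2}|\xi|^{-s}\Big(\cM_{I,\xi}(g)+\Im\int_Ib\varphi\Big)
$$
is a finite, convex, lower semicontinuous function on the Fr\'echet space $\Hi$. By Baire's theorem it is bounded above near some point, and by convexity also near $0$. Thus there are $\rho_0\ge1$ and $\delta,C>0$ such that
\begin{equation}\label{baire}
\cM_{I,\xi}(g)+\delta\,\mathfrak b(I)\le C|\xi|^s,\qquad\text{where}\quad\mathfrak b(I)=\sup_{\|\varphi\|_{\rho_0}\le1}\Big|\int_Ib\varphi\Big| .
\end{equation}
For $\varphi\in H_{\rho_0}$ we can write $\int_I|\kappa*(b\varphi)|=\int_\R b\varphi\zeta$, where $\zeta=\kappa*\zeta_0$ and $|\zeta_0|\le\mathbf 1_I$. We have $|\zeta|_{\rho_0}\le C$ and $\int_{\R\setminus I}|\zeta|\le C$. By Lemma \ref{alg}(ii),
\begin{equation}\label{low}
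\int_I|\kappa*(b\varphi)|\le C(\mathfrak b(I)+1)\|\varphi\|_{\rho_0}.
\end{equation}

Now let $\varphi=u_{1/2}-g$. Let $k\in L^1(\R)$ be the primitive of the Dirac mass minus $\kappa*\kappa$, and put $\mathcal B_1\varphi=\mathcal B\varphi+k*(b\varphi)$. By \eqref{taylor} and the same expansion of $F_2[g]$,
$$
b_2=F_2[g]+\partial_x(\mathcal B_1\varphi)+\kappa*\kappa*(b\varphi)+Q,\qquad Q^*+(\partial_xQ)^*\le Cn_0^2 .
$$
Define
\begin{gather*}
\mathfrak m=\kappa*\Big(\sup_t|\kappa*(b\varphi)|+2Q^*\Big),\qquad\Phi=\int_0^x(F_2[g]+i\mathfrak m)+\mathcal B_1\varphi,\\
r=\kappa*\kappa*(b\varphi)+Q-i\mathfrak m,\qquad B=\Im\big(F_1[g]-\tfrac13F_2[g]^2+i\partial_x(F_2[g])\big).
\end{gather*}
Then $b_2=\partial_x\Phi+r$, $\Im r\le0$ and $\partial_t\Phi=\mathcal B_1\partial_t\varphi$. We have $n\le C(n_0+\kappa*n_0+\kappa*\kappa*n_0)$, and the other norm bounds in (B) follow from the Sobolev bounds and Lemma \ref{alg}. Applying \eqref{low} to $\varphi(0)$ and to $\partial_t\varphi$, we get
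$$
\int_I\mathfrak m\le C\delta_0\,\mathfrak b(I)+C\le\delta\,\mathfrak b(I)+C
$$
for small $\delta_0$. Finally $\int_I(A+B/\xi)=\cM_{I,\xi}(g)+\int_I\mathfrak m+O(1)$, so \eqref{baire} gives \eqref{MB}.
\end{proof}

\subsection{Existence, uniqueness and continuous dependence}
Fix the data $(f,g)$. Let $\rho_0,\delta_0,C_0$ be given by Lemma \ref{coeff}, and $\rho_*,T_*$ by Theorem \ref{lin}. We may assume $\rho_*\ge\rho_0$. For $0\le\nu\le1$ and data $(\tilde f,\tilde g)\in C([0,T];\Hi)\times\Hi$, consider
\begin{equation}\label{reg}
D_tu+a_pD^pu-i\nu D^{2p}u+F[u]=\tilde f,\qquad u(0)=\tilde g,
\end{equation}
on $[0,T']$, where $T'\le\min(T,T_*)$. The next result shows that the nonlinear equation recovers more regularity than is lost in \eqref{linest}.

\begin{Prop}\label{gain}
Let $(1-\ve)\rho'\ge\rho_*$. Let $u\in C([0,T'];L^2)$ solve \eqref{reg}, with $\Delta(u)\le\delta_0/2$ and
$$
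\sup_t\|u\|_{\rho'}+\|\tilde g\|_{2\rho'}+\sup_t\|\tilde f\|_{2\rho'}\le R' .
$$
Then $\sup_t\|u\|_{\vartheta\rho'}\le C$, where $C$ depends only on $F,g,\rho',R'$.
\end{Prop}

\begin{proof}
Put $\rho=(1-\ve)\rho'$. By interpolation and the equation, $u$ is bounded in $C^1([0,T'];H_{\rho''})$ for each $\rho''<\rho'$. Let $S$ be the Fourier projection on $[-\la,\la]$ and $v=(1-S)u$. For large $\la$ we have $\Delta(Su)\le\delta_0$. So Theorem \ref{lin} applies to the operator $L$ built from $u_0=Su$ and $u_1=u$, with $R$ independent of $\la$. We have $\|v\|_{H^{2p}}\le Ce^{-\rho\la^s}$ and
$$
Lv=(1-S)\big(\tilde f-F[Su]\big)+S\big(F[u]-F[Su]\big).
$$
Since $WS=S$, the last term has norm $\|W\cdot\|$ at most $Ce^{-\rho\la^s}$, by \eqref{comp} with $\mu=0$.

For the other term take $\mu(\xi)=\rho\la^{s-1}\min(|\xi|,2\la)$. This function is subadditive, and $\mu\le2\rho|\xi|^s$. For $|\xi|\le\la$ we have $\mu\le\rho|\xi|^s$. So $\|\langle D\rangle^pSu\|_{(\mu)}\le C$, and \eqref{comp} gives $\|F[Su]\|_{(\mu)}\le C$ uniformly in $\la$. For $|\xi|\ge\la$ the properties of $G$ give $\Theta\le\mu-\rho\la^s$, that is,
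$$
\|W(1-S)w\|\le e^{-\rho\la^s}\|w\|_{(\mu)} .
$$
We use this with $w=\tilde g$ and $w=\tilde f-F[Su]$. Then \eqref{linest} gives $\|Wv(t)\|\le Ce^{-(1-\ve)\rho\la^s}$, for both signs in the definition of $W$. Since $G\ge1-2\ve$ on $[2,3]$,
$$
\|\mathbf 1_{[2\la,3\la]}(|D|)u(t)\|\le Ce^{-(2-3\ve)\rho\la^s}.
$$
Take $\la=k/2$ to estimate the frequencies $k\le|\xi|\le k+1$, and sum over large integers $k$ using \eqref{eps}.
\end{proof}

\begin{Prop}\label{diff}
Let $u_0,u_1\in C^1([0,T'];\Hi)$ satisfy $\Delta(u_0),\Delta(u_1)\le\delta_0$. Define $L$ by \eqref{L} and \eqref{bj}, and put $v=u_1-u_0$. Then
$$
\sup_t\|v\|_{H^{2p}}\le C\big(\|v(0)\|_{\rho_*}+\sup_t\|Lv\|_{\rho_*}\big),
$$
where $C$ depends only on $F$, $g$ and a bound for $u_0,u_1$ in $C^1([0,T'];H_{\rho_*+1})$.
\end{Prop}

\begin{proof}
Call $N$ the quantity in parentheses. Take $\rho=\rho_*$ in \eqref{linest}. Since $\Theta\le\rho_*|\xi|^s$, for large $\la$ we get
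$$
\|\mathbf 1_{[2\la,3\la]}(|D|)v(t)\|\le2e^{-(1-3\ve)\rho_*\la^s}\Big(N+\sup_{[0,t]}\|v\|_{H^{2p}}\Big).
$$
Summing over frequencies gives $\|v(t)\|_{H^{4p}}\le C(N+\sup_{[0,t]}\|v\|_{H^{2p}})$. By \eqref{L}, $\|\partial_tv\|_{H^{2p}}\le C(\|v\|_{H^{4p}}+N)$. Gronwall's lemma completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2} and of sufficiency in Theorem \ref{main1}]
Let $\rho_1=\rho_*/(1-\ve)$, and let $X$ be the space with norm $\|\langle D\rangle^pu\|_{\rho_1}$. Define $\mathcal U$ by
$$
\|\tilde g-g\|_{2\rho_1}<\delta_0/4,\qquad\sup_t\|\tilde f-f\|_{2\rho_1}<1,
$$
and choose $R_1$ with $\|\tilde g\|_X\le R_1/2$ on $\mathcal U$.

Let $\nu>0$. By \eqref{comp}, $u\mapsto F[u]$ is Lipschitz from bounded subsets of $X$ to $H_{\rho_1}$. The semigroup of the linear part of \eqref{reg} maps $H_{\rho_1}$ to $X$ with norm at most $C(1+(\nu t)^{-1/2})$. By contraction, \eqref{reg} has a local solution, continuous in $X$, which continues as long as it stays bounded in $X$.

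Suppose that $\|u\|_X\le R_1$ on $[0,T']$. All the following bounds are uniform in $\nu$ and in the data from $\mathcal U$. The equation bounds $\|\partial_tu\|_{\rho_0}$, so $\Delta(u)\le\delta_0/2$ if $T'$ is small. Proposition \ref{gain} then bounds $\|u\|_{\vartheta\rho_1}$, and the equation bounds $\|\partial_tu\|_X$. Hence $\|u\|_X\le R_1/2+CT'<R_1$ for $T'\le T^*$, with a uniform $T^*>0$. By continuity, the solution $u^\nu$ exists on $[0,T^*]$ and satisfies $\Delta(u^\nu)\le\delta_0/2$ there.

We apply Proposition \ref{gain} successively with $\rho'=\vartheta^k\rho_1$, $k\ge0$, on the same time interval. It shows that $u^\nu$ is bounded in $C^1([0,T^*];\Hi)$, uniformly in $\nu$ and for data in a bounded subset of $\mathcal U$.

For $u_0=u^{\nu'}$ and $u_1=u^\nu$ we have $Lv=i(\nu-\nu')D^{2p}u_0$ and $v(0)=0$. By Proposition \ref{diff} and the inequality $\|v\|_\rho^2\le\|v\|\,\|v\|_{2\rho}$, the family $u^\nu$ converges in $C([0,T^*];\Hi)$ as $\nu\to0$. The limit belongs to $C^1([0,T^*];\Hi)$ and solves \eqref{CP} with data $(\tilde f,\tilde g)$. A convergent sequence of data is bounded, so the same two estimates with $\nu=0$, and the equation, give continuous dependence.

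Finally, suppose that two solutions with the same data agree up to a time $t_0<T^*$. Take $t_0$ as the initial time and their common value as $g$. On a short interval both satisfy $\Delta\le\delta_0$, so they agree there by Proposition \ref{diff}. This proves uniqueness.
\end{proof}

\section{Necessity of the assumptions}\label{necessity}

\subsection{Proof of necessity in Theorem \ref{main1}}
By Subsection \ref{normal} we may take $a_3=1$. Assume well-posedness and fix $g\in\Hi$. The constant function $u=g$ solves \eqref{CP} with $f=D^3g+F[g]$. Put
$$
b_j=F_j[g],\qquad\cL=D^3+\sum_{j\le2}b_jD^j,\qquad Q(x,w)=F(x,Jg+w)-F[g]-\sum_{j\le2}b_jw_j .
$$
Uniqueness and continuous dependence give $T^*,\delta>0$ and $\rho_1\ge1$ such that, for $v\in C^1([0,T^*];\Hi)$,
\begin{equation}\label{stab}
\|v(0)\|_{\rho_1}+\sup_t\|D_tv+\cL v+Q(x,Jv)\|_{\rho_1}\le\delta\quad\Longrightarrow\quad\|v(T^*)\|_1\le1 .
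\end{equation}
Here the right-hand side of the equation is extended as a constant for $t\geq T^*$. Choose an integer $m\geq2$ such that $\rho_1j^s\le j/4$ for $j>m$, and set
$$
\rho=\rho_1(1+4m)^s+2,\qquad N=\rho_1m/T^* .
$$
From now on $\xi$ is real with $|\xi|$ large, and
$$
\eta_0:=N|\xi|^{s-2}\le\eta\le|\xi|^{1/2},\qquad\zeta=\xi+i\eta,\qquad\tau=\zeta^3,\qquad E=e^{i\xi x}.
$$
Then $\Im\tau\ge2N|\xi|^s$. Constants $C$ do not depend on $\xi$ or $\eta$.

We first show that $\cL$ has no approximate eigenfunction with eigenvalue $\tau$. To control the nonlinear terms we add higher harmonics, as in nonlinear geometric optics.

\begin{Lemma}\label{quasi}
For large $|\xi|$ there is no $w_1\in\Hi$ with
$$
\|w_1\|=1,\qquad\|w_1\|_\rho\le|\xi|,\qquad\|(\cL-\tau)(Ew_1)\|_{\rho_1}\le1 .
$$
\end{Lemma}

\begin{proof}
Suppose that $w_1$ exists. Put $\cL_j=E^{-j}(\cL-j\tau)E^j$ and $J_j=E^{-j}JE^j$, and let $\Pi$ be the Fourier projection on $\{|\xi'|\le|\xi|/4\}$. On this set $|(\xi'+j\xi)^3-j\tau|\ge|\xi|^3$ for $2\le j\le m$. The other terms of $\cL_j$ have norm $O(\xi^2)$ on $\Pi H_{\rho-1}$. So $\Pi\cL_j$ is invertible on $\Pi H_{\rho-1}$, with inverse of norm at most $1$.

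Define $w_j=\Pi w_j$ for $2\le j\le m$ by
$$
\Pi(\cL_jw_j+Q_j)=0,\qquad\text{where}\quad Q\Big(x,\sum_{l=1}^mz^lJ_lw_l\Big)=\sum_{j\ge2}z^jQ_j .
$$
This is a recursion, because $Q$ vanishes to second order and so $Q_j$ depends only on $w_1,\dots,w_{j-1}$. By induction and Lemma \ref{alg}, the norms $\|J_jw_j\|_{\rho-1}$, $|J_jw_j|_{\rho-1}$ and $\|\cL_jw_j\|_{\rho-1}$ are at most $|\xi|^C$ for $j\le m$. Cauchy's inequality on a circle $|z|=|\xi|^{-C}$ then gives $\|Q_j\|_{\rho-1}\le|\xi|^{Cj}$ for all $j\geq2$, with a larger $C$.

Let $z(t)=e^{-|\xi|^s/2}e^{-i\tau(t-T^*)}$ and $v=\sum_{j\le m}(zE)^jw_j$. Then $D_tv+\cL v+Q(x,Jv)$ equals
$$
z(\cL-\tau)(Ew_1)+\sum_{j=2}^m(zE)^j(1-\Pi)(\cL_jw_j+Q_j)+\sum_{j>m}(zE)^jQ_j .
$$
For all $j$ we have $\|E^jw\|_{\rho_1}\le e^{\rho_1|j\xi|^s}\|w\|_{\rho_1}$. For $j\le m$, the choice of $\rho$ gives $\|E^j(1-\Pi)w\|_{\rho_1}\le e^{-|\xi/4|^s}\|w\|_{\rho-1}$. So on $[0,T^*]$ the $H_{\rho_1}$ norm of the expression above is at most
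$$
e^{-|\xi|^s/2}+|\xi|^Ce^{-|\xi/4|^s}+\sum_{j>m}\big(|\xi|^Ce^{-|\xi|^s/4}\big)^j=o(1).
$$
Also $\|v(0)\|_{\rho_1}\le|\xi|^Ce^{(\rho_1m^s-2NT^*)|\xi|^s}=o(1)$. On the other hand, only the term $j=1$ has frequencies in $\{|\xi'-\xi|\le|\xi|/4\}$, and $\|\Pi w_1\|\ge1/2$. Hence
$$
\|v(T^*)\|_1\ge\tfrac12e^{|3\xi/4|^s-|\xi|^s/2}\to\infty,
$$
which contradicts \eqref{stab}.
\end{proof}

Next we factor $\cL-\tau$. Put $q=b_1-\frac13b_2^2+ib_2'$.

\begin{Lemma}\label{factor}
For large $|\xi|$ there is $\psi\in\cA_{\rho+1}$, depending continuously on $\eta$, such that $|\psi|_{\rho+1}\le C$ and
\begin{gather*}
\cL-\tau=(D^2+c_1D+c_0)(D-\zeta-\psi),\qquad|c_0|_\rho+|c_1|_\rho\le C\xi^2,\\
\big\|\psi+\tfrac13(b_2+q/\zeta)\big\|_{L^\infty}\le C\xi^{-2}.
\end{gather*}
\end{Lemma}

\begin{proof}
Divide $\cL-\tau$ on the right by $D-\zeta-\psi$. The remainder vanishes exactly when
\begin{equation}\label{ricc}
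\begin{split}
-(D^2+3\zeta D+3\zeta^2)\psi={}&\zeta^2b_2+\zeta(3\psi^2+2b_2\psi+b_1)\\
&+\psi^3+3\psi D\psi+b_2(\psi^2+D\psi)+b_1\psi+b_0 .
\end{split}
\end{equation}
We have $D^2+3\zeta D+3\zeta^2=(D-\alpha_+\zeta)(D-\alpha_-\zeta)$ with $\alpha_\pm=(-3\pm i\sqrt3)/2$, and $|\Im(\alpha_\pm\zeta)|\ge|\xi|/2$. Each factor is inverted by convolution with a function of $L^1$ norm at most $2/|\xi|$. So the inverse of the product has norm at most $C\xi^{-2}$ from $\cA_{\rho+1}$ to the space with norm $|\psi|_{\rho+1}+|\xi|^{-1}|D\psi|_{\rho+1}$. On a fixed ball of the latter space, the terms after $\zeta^2b_2$ in \eqref{ricc} have size and Lipschitz constant $O(|\xi|)$. The contraction principle gives $\psi$ and its continuity in $\eta$. The division gives $c_1=\zeta+\psi+b_2$ and $c_0=b_1+c_1(\zeta+\psi)+2D\psi$, which satisfy the stated bound.

Each derivative of $\psi$ is bounded uniformly in $\zeta$. So \eqref{ricc} gives first $\psi=-b_2/3+O(|\xi|^{-1})$ in $C^1$, and then
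$$
-3\zeta^2\psi=\zeta^2b_2+\zeta(3D\psi+3\psi^2+2b_2\psi+b_1)+O(1)=\zeta^2b_2+\zeta q+O(1).\qedhere
$$
\end{proof}

We can now prove \eqref{M1}. Put $P_\eta=D-i\eta-\psi$ and let $w\in\Hi$. By Lemma \ref{factor},
$$
\|(\cL-\tau)(Ew)\|_{\rho_1}\le e^{2\rho_1|\xi|^s}\|P_\eta w\|_\rho .
$$
Moreover $\|Dw\|_\rho\le\|(D-i\eta)w\|_\rho\le\|P_\eta w\|_\rho+C\|w\|_\rho$. Separating low and high frequencies, we deduce
\begin{equation}\label{ell}
\|w\|_\rho\le C(\|P_\eta w\|_\rho+\|w\|).
\end{equation}
If $\|w\|=1$ and $\|P_\eta w\|_\rho\le e^{-2\rho_1|\xi|^s}$, these estimates contradict Lemma \ref{quasi}. So $\|w\|\le e^{2\rho_1|\xi|^s}\|P_\eta w\|_\rho$, and by \eqref{ell}
\begin{equation}\label{res}
\|w\|_\rho\le e^{3\rho_1|\xi|^s}\|P_\eta w\|_\rho,\qquad\eta_0\le\eta\le|\xi|^{1/2}.
\end{equation}
By density this holds whenever $w,Dw\in H_\rho$.

Call an operator causal if, for every $x_0$, it preserves the set of functions supported in $[x_0,\infty)$. The operator $(D-i\eta)^{-1}$ is causal and has norm at most $1/\eta$ on $H_\rho$. By a Neumann series, $P_\eta$ has a causal inverse for $\eta=|\xi|^{1/2}$. Because of \eqref{res} and the continuity of $\psi$ in $\eta$, finitely many further Neumann series show that $P_{\eta_0}$ has a causal inverse. Its norm is at most $e^{3\rho_1|\xi|^s}$.

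Let $\eta=\eta_0$ and $I=[x_0,x_1]$, with $|I|\le\xi^2$. Fix a probability density $\chi_0\in\gamma_0^\theta$ supported in $[-d,0]$, and put $w=P_{\eta_0}^{-1}\chi_0(\cdot-x_0)$. By causality,
$$
w(x_1)=i\int\exp\Big(\int_y^{x_1}(i\psi-\eta_0)\Big)\chi_0(y-x_0)\,dy .
$$
Since $\psi$ and $\eta_0$ are bounded, we can choose $d$, independently of $\xi$ and $I$, so small that
$$
\tfrac12\exp\Big(-\int_I\Im\psi-\eta_0|I|\Big)\le|w(x_1)|\le C\|w\|_\rho\le Ce^{3\rho_1|\xi|^s}.
$$
Now $\eta_0|I|\le N|\xi|^s$. By Lemma \ref{factor}, $-3\int_I\Im\psi=\cM_{I,\xi}(g)+O(1)$, because $1/\zeta=1/\xi+O(\xi^{-2})$ and $\int_Ib_2'$ is bounded. This proves \eqref{M1} for large $|\xi|$. For bounded $|\xi|$ it is obvious. Theorem \ref{main1} is proved.\qed

\subsection{Optimality of the decay rates}

\begin{Prop}\label{sharp}
Let $p=3$, $a_3=1$, $\theta>1$ and $\sigma=1-1/(2\theta)$. If any one of the four exponents in \eqref{four} is increased, there is $F\in C([0,T];\Gamma^\theta)$ satisfying the resulting conditions for which \eqref{CP} is not locally well-posed in $\Hi$.
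\end{Prop}

\begin{proof}
Let $\epsilon>0$ be small. For the first three conditions take, respectively,
$$
F=i\px^{\epsilon-\sigma}w_2,\qquad F=i\px^{\epsilon+\frac12-\sigma}w_1,\qquad F=\px^{2\epsilon+\frac12-\sigma}w_0w_2 .
$$
The function $g=i\px^{-1/2-\epsilon}$ belongs to $\Hi$. For $\xi\to+\infty$ and $I=[0,\xi^2]$, in each case $\cM_{I,\xi}(g)$ grows like $\xi^{s+2\epsilon}$. So Theorem \ref{main1} applies.

For the fourth condition we construct a real $a\in C([0,T];\gamma^\theta)$ with $|\partial_xa|\le\px^{-1/2}\log\px$ for which
\begin{equation}\label{sym}
D_tu+D^3u+D(aDu)=0
\end{equation}
is ill-posed. Here $F_2=a$ and $F_1=Da$, so the first three conditions hold. Condition \eqref{M1} also holds at each fixed time, uniformly in $t$.

Let $\la_n$ be a rapidly increasing sequence. For $\la=\la_n$ put
$$
\varphi(t)=1+nt,\qquad\xi(t)=\la\varphi(t),\qquad y=x-\la^2-3\int_0^t\xi^2,\qquad\alpha_n=-\frac{\xi'}{\xi^2}\,y\,\chi_1(\la^{-2/3}y),
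$$
where $\chi_1\in\gamma_0^\theta$ is real and equal to $1$ on $[-1,1]$. Below, $C_n$ may depend on $n$ but not on the sequence $\la_n$. Each $\gamma^\theta$ seminorm of $\alpha_n$ is $O(n\la^{-1/3})$. On the support of $\alpha_n$ we have $\la^2/2\le x\le C_n\la^2$ and $|\partial_x\alpha_n|\le C_n/\la$. If $\la_n$ grows fast enough, the supports are disjoint, $a=\sum_n\alpha_n$ has the stated properties, and $|a|+|\partial_xa|\le1$.

Fix $V_0$ with $\hat V_0\in C_0^\infty$ and $\|V_0\|=1$, and let $V(t,Y)$ solve
$$
D_tV+3\varphi D_Y^2V-\frac{\varphi'}\varphi(YD_Y+D_YY)V=0,\qquad V(0)=V_0 .
$$
This equation does not contain $\la$. On the Fourier side it is a transport equation along dilations, so $\hat V$ is smooth and compactly supported, and $\|V(t)\|=1$. Put
$$
w=\la^{-1/4}V(t,\la^{-1/2}y),\qquad\tilde u=\exp\Big(i\xi y+2i\int_0^t\xi^3\Big)w,\qquad\tilde a=a+\xi'\xi^{-2}y .
$$
Substituting $\tilde u$ in \eqref{sym} leaves, up to the unimodular factor, the error
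$$
D^3w+D(aDw)+\xi^2\tilde aw+\xi\big(\tilde aDw+D(\tilde aw)\big).
$$
The function $\tilde a$ vanishes for $|y|\le\la^{2/3}$, and $V$ is a Schwartz function. So the error has $L^2$ norm at most $C_n\la^{-1/2}$, which we may assume to be at most $1/n$. We may also assume that the spectrum of $\tilde u(t)$ lies within distance $1$ of $\xi(t)$.

Suppose that \eqref{sym} is well-posed. By linearity there are $T^*,\rho,C$ such that every initial datum has a solution on $[0,T^*]$ with $\|u(T^*)\|_1\le C\|u(0)\|_\rho$. Take $u(0)=\tilde u(0)$. The operator $D^3+DaD$ is symmetric, so $\|u(T^*)-\tilde u(T^*)\|\le T/n\leq1/2$ for large $n$. It follows that
$$
\tfrac12e^{(nT^*\la_n)^s}\le\|u(T^*)\|_1\le Ce^{\rho(2\la_n)^s},
$$
which is false for large $n$.
\end{proof}

\end{document}
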